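\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Des}{Des}

\title[Admissible cells of type $A$]{A short proof that admissible cells of type $A$
are Kazhdan--Lusztig}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter groups, Hecke algebras, $W$-graphs, star operations, cells}

\begin{document}

\begin{abstract}
Stembridge conjectured, and Nguyen proved, that every strongly connected admissible
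$W$-graph for a symmetric group is isomorphic to a Kazhdan--Lusztig left cell. We give
a short proof, based on the observation that the leading coefficient of a homomorphism
between $W$-graph modules commutes with the star operations. Of the three conditions
that define admissibility, we use only the non-negativity of the integer weights.
\end{abstract}

\maketitle

\section{Introduction}

A $W$-graph for a Coxeter system $(W,S)$ encodes a representation of the Hecke algebra
by a set of vertices, coloured by subsets of $S$, and a set of weighted arcs. The basic
examples are the left cells of Kazhdan and Lusztig~\cite{KL}, whose weights are
coefficients of Kazhdan--Lusztig polynomials. This paper is concerned with recognising
the left cells of a symmetric group among all its $W$-graphs.

Stembridge~\cite{Ste08} called a $W$-graph \emph{admissible} if it is bipartite and
edge-symmetric and its weights are non-negative integers. He proved that a finite
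Coxeter group has only finitely many admissible cells~\cite{Ste12}, and conjectured that
in type $A$ all of them are Kazhdan--Lusztig left cells. Building on Assaf's axioms for
dual equivalence graphs~\cite{Ass}, Chmutov~\cite{Chm} determined the possible
configurations of edges. Nguyen~\cite{Ngu} then proved the conjecture. Starting from
Chmutov's theorem, he constrained the one-way arcs by a long induction involving
Stembridge's polygon rule and jeu de taquin, and showed that their weights are
determined recursively. We know of no other proof.

We prove that every strongly connected $W$-graph $\Gamma$ of type $A$ with non-negative
integer weights is isomorphic to a left cell (Theorem~\ref{main}). Instead of
determining the arcs of $\Gamma$, we construct a homomorphism $\psi$ from a left cell
module to the module of $\Gamma$ that sends one particular vertex to a vertex. The
matrix of $\psi$ is a Laurent polynomial in the parameter $q$. Its highest and lowest
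coefficients commute with the star operations, and since these connect the left cell,
neither coefficient can vanish on any vertex. So $\psi$ is independent of $q$, and the
star operations show that it sends every vertex to a vertex. The only results quoted
are classical properties of the Kazhdan--Lusztig basis and the Robinson--Schensted
correspondence (Theorems~\ref{KLfacts} and~\ref{RS}). Nothing is used
from~\cite{Ass,Chm,Ngu}, and positivity of Kazhdan--Lusztig polynomials is not needed.

Several ingredients have precedents. The operators $E_s$ and $X_s$ below are the
generators of Gyoja's $W$-graph algebra~\cite{Gyo}, and Hahn~\cite{Hah} obtains the
relations of that algebra by comparing highest powers of $q$. Lemma~\ref{bonding} is
Stembridge's bonding rule. The invariance of transition coefficients under star
operations was proved by Jensen~\cite{Jen} for the $p$-canonical basis, and by
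Pylyavskyy~\cite[Lemma~3.8]{Pyl} for positive bases of the group algebra of a symmetric
group; equation~\eqref{half} is the same calculation for an arbitrary homomorphism. The
choice of a maximal partition in Proposition~\ref{embed} is a familiar device from the
theory of Specht modules, whose relation to left cells is treated in~\cite{Gec}. What
we add is Proposition~\ref{leading} and its application to the conjecture.

Sections~\ref{s:hecke} and~\ref{s:graphs} fix notation for Hecke algebras and
$W$-graphs. Section~\ref{s:adm} introduces admissibility and the star operators, and
Section~\ref{s:tab} collects what we need about tableaux and left cells. The leading
coefficient argument is in Section~\ref{s:hom}, and the theorem is deduced in
Section~\ref{s:main}.

\section{Coxeter groups and Hecke algebras}\label{s:hecke}

Throughout, $(W,S)$ is the Coxeter system of type $A_{n-1}$, so that $W$ is the
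symmetric group on $\{1,\dots,n\}$ and $S$ consists of the transpositions
$s_i=(i,i+1)$. We call $s,t\in S$ \emph{adjacent} if $st$ has order~$3$. We write $l$
for the length function and $<$ for the Bruhat order, and put
$\Lc(w)=\{s\in S\mid sw<w\}$ and $\Rc(w)=\{s\in S\mid ws<w\}$. For $J\subseteq S$, let
$w_J$ be the longest element of $W_J=\langle J\rangle$ and $D_J$ the set of shortest
representatives of the cosets $wW_J$. Thus $D_Jw_J=\{w\in W\mid J\subseteq\Rc(w)\}$.

Let $\A=\Z[q,q^{-1}]$. The Hecke algebra $\Hk$ has an $\A$-basis $(H_w)_{w\in W}$, with
$H_s^2=1+(q-q^{-1})H_s$ for $s\in S$ and $H_xH_y=H_{xy}$ when $l(xy)=l(x)+l(y)$. It is
a free right module, with basis $(H_d)_{d\in D_J}$, over the subalgebra $\Hk_J$ spanned
by the $H_w$ with $w\in W_J$. We work with the generators $C_s=H_s-q$, and put
$\delta=-(q+q^{-1})$. Then $C_s^2=\delta C_s$, and the braid relation for adjacent
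$s,t$ becomes
\begin{equation}\label{braid}
C_sC_tC_s-C_s=C_tC_sC_t-C_t.
\end{equation}

\section{$W$-graphs}\label{s:graphs}

A \emph{$W$-graph} is a triple $\Gamma=(V,\mu,\tau)$, where $V$ is a nonempty set of
vertices, $\mu\colon V\times V\to\Z$ is a function, and each $v\in V$ has a
\emph{colour} $\tau(v)\subseteq S$, such that the formula
\begin{equation}\label{action}
C_sv=\begin{cases}
\delta v&\text{if }s\in\tau(v),\\
\sum_{u\,:\,s\in\tau(u)}\mu(u,v)\,u&\text{if }s\notin\tau(v)
\end{cases}
\end{equation}
makes the free $\A$-module $M_\Gamma$ on $V$ into an $\Hk$-module. There is an
\emph{arc} from $v$ to $u$, of \emph{weight} $\mu(u,v)$, if $\mu(u,v)\ne0$ and
$\tau(u)\nsubseteq\tau(v)$. The other values of $\mu$ play no part in~\eqref{action}.
An \emph{isomorphism} of $W$-graphs is a bijection of vertices that preserves colours,
arcs and weights of arcs.

A set $U\subseteq V$ is \emph{closed} if no arc leaves it, or equivalently if it spans a
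submodule of $M_\Gamma$. The full subgraphs $\Gamma(U)$ and $\Gamma(V\setminus U)$, when
nonempty, are then $W$-graphs affording this submodule and the quotient by it. Write
$u\preceq v$ if there is a directed path from $v$ to $u$. The equivalence classes of
this preorder are the \emph{cells} of $\Gamma$. Each cell is the difference of two
nested closed sets, and so is itself a strongly connected $W$-graph.

Let $E_s$ be the $\A$-linear projection of $M_\Gamma$ that fixes the vertices whose
colour contains $s$ and kills the others. By~\eqref{action}, as operators on $M_\Gamma$,
\begin{equation}\label{split}
C_s=-qE_s+X_s-q^{-1}E_s,\qquad E_sC_s=C_s,\qquad C_sE_s=\delta E_s,
\end{equation}
where $X_s$ has an integer matrix. We use the same symbols for these operators in every
$W$-graph.

\begin{lemm}\label{eigen}
Every $\Hk$-homomorphism $\psi$ between $W$-graph modules maps the image of $E_s$ into
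the image of $E_s$. That is, $(1-E_s)\psi E_s=0$.
\end{lemm}

\begin{proof}
By~\eqref{split}, $\delta(1-E_s)\psi E_s=(1-E_s)\psi C_sE_s=(1-E_s)C_s\psi E_s=0$.
\end{proof}

The following facts are from Sections~1 and~2 of~\cite{KL}, where our $q$ is written
$q^{1/2}$.

\begin{theo}[Kazhdan--Lusztig]\label{KLfacts}
There are an $\A$-basis $(C_w)_{w\in W}$ of $\Hk$ and a symmetric function
$\mu\colon W\times W\to\Z$, vanishing on Bruhat-incomparable pairs, with the following
properties.
\begin{enumerate}
\item $C_w-H_w$ is an $\A$-linear combination of the $H_y$ with $y<w$.
\item $\Gamma_W=(W,\mu,\Lc)$ is a $W$-graph, and $w\mapsto C_w$ identifies its module
with the left regular module $\Hk$.
\item If $y\preceq w$ in $\Gamma_W$ then $\Rc(y)\supseteq\Rc(w)$.
\item $\mu(w,sw)=1$ for all $w\in W$ and $s\in S$. If $y<w$, $\mu(y,w)\neq0$ and
$s\in\Lc(w)\setminus\Lc(y)$, then $w=sy$.
\end{enumerate}
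\end{theo}

The cells of $\Gamma_W$ are the \emph{Kazhdan--Lusztig left cells}. We write $M_\Cc$ for
the module of a left cell $\Cc$. By (iii), the set $D_Jw_J$ is closed, so the elements
$C_y$ with $y\in D_Jw_J$ span a left ideal $I_J$ of $\Hk$. The next lemma is the
well-known fact that $I_J$ is induced from the sign representation of $\Hk_J$.

\begin{lemm}\label{induced}
If $v$ is a vertex of a $W$-graph $\Gamma$ and $J\subseteq\tau(v)$, then there is an
$\Hk$-homomorphism $\varphi\colon I_J\to M_\Gamma$ with $\varphi(C_{w_J})=v$.
\end{lemm}

\begin{proof}
Let $d\in D_J$. Since $C_{w_J}\in\Hk_J$, the element $H_dC_{w_J}$ of $I_J$ equals
$C_{dw_J}$ plus a combination of elements $C_y$ with $l(y)<l(dw_J)$. Hence the
$H_dC_{w_J}$ form an $\A$-basis of $I_J$, and we can define an $\A$-linear map by
$\varphi(H_dC_{w_J})=H_dv$. For $s\in J$ the generator $C_s$ acts as $\delta$ on both
$C_{w_J}$ and $v$, so each element of $\Hk_J$ acts on them by one and the same scalar.
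As $\Hk=\sum_dH_d\Hk_J$, it follows that $\varphi(hC_{w_J})=hv$ for all $h\in\Hk$.
\end{proof}

\section{Admissible $W$-graphs and star operators}\label{s:adm}

\begin{defi}
A $W$-graph is \emph{non-negative} if all its arcs have positive weight. It is
\emph{admissible}~\cite{Ste08} if, in addition, it is bipartite and
$\mu(u,v)=\mu(v,u)$ whenever $\tau(u)$ and $\tau(v)$ are incomparable. An
\emph{admissible cell} is a cell of an admissible $W$-graph.
\end{defi}

\begin{defi}
Let $\Gamma=(V,\mu,\tau)$ be any $W$-graph, and let $s,t\in S$ be adjacent. Put
$V_{st}=\{v\in V\mid s\in\tau(v),\ t\notin\tau(v)\}$. The \emph{star operator} $K_{st}$
on $M_\Gamma$ is
\[
K_{st}=(1-E_t)\,C_s\,E_t.
\]
\end{defi}

By~\eqref{action}, $K_{st}$ kills every vertex outside $V_{ts}$, and
\begin{equation}\label{star}
K_{st}v=\sum_{u\in V_{st}}\mu(u,v)\,u\qquad\text{for }v\in V_{ts}.
\end{equation}
In particular $K_{st}$ has an integer matrix.

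The following lemma is the simply-laced case of~\cite[Proposition~4.4]{Ste08}; compare
also~\cite[Lemma~3.1]{Pyl}. It is the only place where non-negativity enters.

\begin{lemm}\label{bonding}
In a non-negative $W$-graph, each star operator sends each vertex to a vertex or
to~$0$.
\end{lemm}

\begin{proof}
Let $v\in V_{st}$. Apply both sides of~\eqref{braid} to $v$, and then apply $1-E_t$. The
right side gives $0$, and $C_sv=\delta v$, so $(1-E_t)C_sC_tv=v$. Since $C_t=E_tC_t$ and
$K_{st}=K_{st}(1-E_s)$, this says that
\[
v=K_{st}C_tv=K_{st}(1-E_s)C_tE_sv=K_{st}K_{ts}v.
\]
Similarly $K_{ts}K_{st}u=u$ for $u\in V_{ts}$. So $K_{st}$ sends each vertex in $V_{ts}$
to a nonempty sum of vertices, repetitions being allowed. If $K_{ts}v$ is a sum of $m$
vertices, then $v=K_{st}K_{ts}v$ is a sum of at least $m$ vertices. Hence $m=1$.
\end{proof}

\section{Tableaux and left cells of type $A$}\label{s:tab}

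As in~\cite{Ngu}, the parts of a partition $\lambda$ of $n$ are the \emph{column}
lengths of its diagram. We write $\nu\trianglerighteq\lambda$ if
$\nu_1+\dots+\nu_k\geqslant\lambda_1+\dots+\lambda_k$ for all $k$, and
$\nu\vartriangleright\lambda$ if also $\nu\ne\lambda$. For a standard tableau $T$, let
$\Des(T)$ be the set of those $s_i$ for which $i+1$ is in a strictly lower row than $i$.
Let $T_\lambda$ be the tableau of shape $\lambda$ in which $1,\dots,n$ are entered
column by column, and put $J_\lambda=\Des(T_\lambda)$. Thus $s_i\in J_\lambda$ exactly
when $i$ and $i+1$ are in the same column of $T_\lambda$.

\begin{lemm}\label{kostka}
Let $T$ be a standard tableau of shape $\nu$ with $J_\lambda\subseteq\Des(T)$. Then
$\nu\trianglerighteq\lambda$, and if $\nu=\lambda$ then $T=T_\lambda$.
\end{lemm}

\begin{proof}
The entries of any one column of $T_\lambda$ lie in distinct rows of $T$. So each row of
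$T$ contains at most $k$ of the numbers $1,\dots,\lambda_1+\dots+\lambda_k$, and these
numbers therefore lie in the first $k$ columns of $T$. This gives
$\nu\trianglerighteq\lambda$. If $\nu=\lambda$, they fill the first $k$ columns for
every $k$, so $T=T_\lambda$.
\end{proof}

Let $s,t$ be adjacent and suppose that $\Lc(x)\cap\{s,t\}=\{t\}$. Then $x$ is $td$ or
$tsd$, where $d$ is the shortest element of $\langle s,t\rangle x$. So exactly one
element $x^*$ of $\{sx,tx\}$ satisfies $\Lc(x^*)\cap\{s,t\}=\{s\}$, namely $std$ or $sd$
respectively. The map $x\mapsto x^*$ is a \emph{dual Knuth move}, and interchanging $s$
and $t$ gives its inverse.

Let $P(w)$ and $Q(w)$ be the Robinson--Schensted insertion and recording tableaux of the
sequence $w(1),\dots,w(n)$. For parts (i) and (ii) below
see~\cite[Theorems~3.1.1, 3.6.6 and~3.6.10]{Sag} and~\cite[Lemma~7.23.1]{Sta}. Part
(iii) is from~\cite[\S5]{KL}; see also~\cite[Theorem~A]{Ari}.

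\begin{theo}\label{RS}\leavevmode
\begin{enumerate}
\item The map $w\mapsto(P(w),Q(w))$ is a bijection from $W$ to the pairs of standard
tableaux with $n$ boxes and equal shape. Moreover $\Lc(w)=\Des(P(w))$ and
$\Rc(w)=\Des(Q(w))$.
\item $Q(x)=Q(y)$ if and only if $x$ and $y$ are connected by dual Knuth moves.
\item The left cells are the fibres of $Q$.
\end{enumerate}
\end{theo}

Let $\Cc_\lambda$ be the left cell $Q^{-1}(T_\lambda)$, and write
$w_\lambda=w_{J_\lambda}$. The sequence of $w_\lambda$ lists the columns of $T_\lambda$
in order, each from bottom to top, and inserting it builds these columns one at a time.
So $P(w_\lambda)=Q(w_\lambda)=T_\lambda$. By Lemma~\ref{kostka}, $w_\lambda$ is the only
element of $\Cc_\lambda$ whose colour contains $J_\lambda$.

\begin{lemm}\label{connected}
Let $\Cc$ be a left cell. On $M_\Cc$, each star operator $K_{st}$ restricts to a
bijection $\Cc_{ts}\to\Cc_{st}$. For any $x,y\in\Cc$ there is a product $K$ of star
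operators, possibly empty, with $Kx=y$.
\end{lemm}

\begin{proof}
Let $x\in\Cc_{ts}$ and $u\in\Cc_{st}$, with $\mu(u,x)\ne0$. By
Theorem~\ref{KLfacts}(iv), $u=tx$ if $u<x$, and $u=sx$ if $x<u$. Hence $u=x^*$.
Conversely $x^*\in\Cc_{st}$ by Theorem~\ref{RS}, and $\mu(x^*,x)=1$. So $K_{st}x=x^*$
by~\eqref{star}, and both assertions follow from the properties of dual Knuth moves
stated above.
\end{proof}

\section{Homomorphisms from left cells}\label{s:hom}

In this section $\Cc$ is a left cell, $\Gamma=(V,\mu,\tau)$ is a $W$-graph, and
$\psi\colon M_\Cc\to M_\Gamma$ is a nonzero $\Hk$-homomorphism. Since $\Cc$ is finite,
there is a unique finite expansion $\psi=\sum_kq^k\psi_k$ in which each $\psi_k$ is an
$\A$-linear map whose matrix, with respect to the vertices, has integer entries.

\begin{prop}\label{leading}
Let $k$ be the largest or the smallest integer with $\psi_k\ne0$. Then $\psi_k$ commutes
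with every $E_s$ and every star operator, and $\psi_k(x)\neq0$ for all $x\in\Cc$. In
particular, $\psi(x)\ne0$ for all $x\in\Cc$.
\end{prop}

\begin{proof}
Substitute $C_s=-qE_s+X_s-q^{-1}E_s$ into $\psi C_s=C_s\psi$. Comparing coefficients of
$q^{k+1}$ if $k$ is largest, and of $q^{k-1}$ if $k$ is smallest, we obtain
$\psi_kE_s=E_s\psi_k$.

Let $s,t$ be adjacent. Lemma~\ref{eigen} gives $(1-E_t)\psi(1-E_t)=(1-E_t)\psi$ and
$\psi E_t=E_t\psi E_t$. Therefore
\begin{equation}\label{half}
(1-E_t)\,\psi\,K_{st}=(1-E_t)\,\psi\,C_sE_t=(1-E_t)\,C_s\,\psi\,E_t=K_{st}\,\psi\,E_t.
\end{equation}
Since $E_t$ and $K_{st}$ have integer matrices, taking coefficients of $q^k$ at the two
ends gives $(1-E_t)\psi_kK_{st}=K_{st}\psi_kE_t$. But $\psi_k$ commutes with $E_t$, and
$(1-E_t)K_{st}=K_{st}=K_{st}E_t$. Hence $\psi_kK_{st}=K_{st}\psi_k$.

If $\psi_k(x)=0$ for some $x\in\Cc$, then $\psi_k(Kx)=K\psi_k(x)=0$ for every product
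$K$ of star operators. By Lemma~\ref{connected} this forces $\psi_k=0$, a contradiction.
\end{proof}

\begin{coro}\label{rigid}
Suppose that $\Gamma$ is non-negative and that $\psi(x)\in V$ for some $x\in\Cc$. Then
$\psi$ commutes with the star operators and sends every $y\in\Cc$ to a vertex of colour
$\Lc(y)$.
\end{coro}

\begin{proof}
We have $\psi_k(x)=0$ for all $k\ne0$. So both extreme values of $k$ in
Proposition~\ref{leading} are $0$. Thus $\psi=\psi_0$, and $\psi$ commutes with the
$E_s$ and the star operators. Given $y\in\Cc$, write $y=Kx$ as in
Lemma~\ref{connected}. Then $\psi(y)=K\psi(x)$ is nonzero, so it is a vertex by
Lemma~\ref{bonding}. Its colour is $\Lc(y)$ because $E_s\psi(y)=\psi(E_sy)$ for all $s$.
\end{proof}

\begin{rema}
The other coefficients of $\psi$ need not respect colours. For $W=\{e,s\}$, the map
$e\mapsto\delta C_e-C_s$ is a homomorphism from the module of the left cell $\{e\}$ to
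$\Hk$, and its constant coefficient sends $e$ to $-C_s$.
\end{rema}

\section{Admissible cells in type $A$}\label{s:main}

Say that a partition $\lambda$ of $n$ \emph{occurs} in a $W$-graph if some vertex has a
colour containing $J_\lambda$. The partition $(1^n)$ always occurs, since
$J_{(1^n)}=\emptyset$.

\begin{prop}\label{embed}
Let $\Gamma=(V,\mu,\tau)$ be a non-negative $W$-graph, and let $\lambda$ be maximal with
respect to $\trianglerighteq$ among the partitions that occur in $\Gamma$. Then every
$v\in V$ with $J_\lambda\subseteq\tau(v)$ lies in a closed set $U$ such that $\Gamma(U)$
is isomorphic to the left cell $\Cc_\lambda$.
\end{prop}

\begin{proof}
Put $J=J_\lambda$, and let $\varphi\colon I_J\to M_\Gamma$ be the homomorphism with
$\varphi(C_{w_\lambda})=v$ given by Lemma~\ref{induced}. Among the $y\in D_Jw_J$ with
$\varphi(C_y)\ne0$, choose one whose left cell $\Cc$ is minimal with respect to
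$\preceq$. Every $z\preceq y$ lies in $D_Jw_J$, and $\varphi(C_z)=0$ if $z\preceq y$ and
$z\notin\Cc$. So $\psi(x)=\varphi(C_x)$, for $x\in\Cc$, defines a nonzero homomorphism
$\psi\colon M_\Cc\to M_\Gamma$.

We claim that $\Cc=\Cc_\lambda$. Let $\nu$ be the shape of $Q(y)$. By Theorem~\ref{RS}
there is an $x\in\Cc$ with $P(x)=T_\nu$, and then $\Lc(x)=J_\nu$. The vector $\psi(x)$
is nonzero by Proposition~\ref{leading}, and by Lemma~\ref{eigen} it involves only
vertices whose colours contain $J_\nu$. So $\nu$ occurs in $\Gamma$. On the other hand
$\Des(Q(y))=\Rc(y)\supseteq J_\lambda$, so $\nu\trianglerighteq\lambda$ by
Lemma~\ref{kostka}. Maximality gives $\nu=\lambda$, and then $Q(y)=T_\lambda$ by the
same lemma. This proves the claim.

Thus $w_\lambda\in\Cc$ and $\psi(w_\lambda)=v$. By Corollary~\ref{rigid}, $\psi$
commutes with the star operators and restricts to a colour-preserving map $\Cc\to V$.
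This map is injective. Indeed, suppose that $x,x'\in\Cc$ have the same image, and choose
a product $K$ of star operators with $Kx=w_\lambda$. Then
$\psi(Kx')=K\psi(x')=K\psi(x)=v$. So $Kx'$ is nonzero, and is therefore an element of
$\Cc_\lambda$ with colour $\tau(v)\supseteq J_\lambda$. Hence $Kx'=w_\lambda=Kx$. By
Lemma~\ref{connected} each star operator is injective on the elements of $\Cc$ that it
does not kill, so $x'=x$.

The set $U=\psi(\Cc)\subseteq V$ spans the image of $\psi$, so it is closed. Finally, if
$x,z\in\Cc$ and $s\in\Lc(z)\setminus\Lc(x)$, then comparing the coefficients of
$\psi(z)$ in $C_s\psi(x)=\psi(C_sx)$ gives $\mu(\psi(z),\psi(x))=\mu(z,x)$. So $\psi$ is
an isomorphism of $W$-graphs from $\Cc_\lambda$ to $\Gamma(U)$.
\end{proof}

\begin{theo}\label{main}
Every strongly connected non-negative $W$-graph of type $A_{n-1}$ is isomorphic to a
Kazhdan--Lusztig left cell. In particular, this holds for every admissible cell of type
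$A_{n-1}$.
\end{theo}

\begin{proof}
Choose $\lambda$ maximal among the partitions that occur in the graph.
Proposition~\ref{embed} gives a nonempty closed set isomorphic to $\Cc_\lambda$, and by
strong connectivity this set contains every vertex.
\end{proof}

\begin{rema}
It follows that for cells of type $A$, bipartiteness and edge symmetry are consequences
of non-negativity, since left cells have both properties. The proof does depend on $q$
being an indeterminate. At $q=1$, Specht modules can have bases other than the
Kazhdan--Lusztig basis in which all the operators $1+s$ have non-negative matrices;
see~\cite{GW}.
\end{rema}

The same proposition controls the arcs between cells. By Lemma~\ref{kostka}, $\lambda$
is the largest partition that occurs in $\Cc_\lambda$. So each cell of a non-negative
$W$-graph is isomorphic to $\Cc_\lambda$ for a unique $\lambda$, which we call its
\emph{type}. For admissible graphs the following result is also due to
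Nguyen~\cite{Ngu}.

\begin{coro}
In a non-negative $W$-graph $\Gamma=(V,\mu,\tau)$ of type $A_{n-1}$, every arc that
leaves a cell of type $\lambda$ ends in a cell of some type
$\nu\vartriangleright\lambda$.
\end{coro}

\begin{proof}
We use downward induction on $\lambda$. By the inductive hypothesis, the union $V'$ of
the cells whose types $\nu$ satisfy $\nu\vartriangleright\lambda$ is closed. A cell of
type $\lambda$ contains a vertex $v$ of colour $J_\lambda$, and $\lambda$ is maximal
among the partitions that occur in $\Gamma(V\setminus V')$. By Proposition~\ref{embed},
$v$ lies in a closed, strongly connected subset of $\Gamma(V\setminus V')$, which must
be the cell of $v$. So every arc leaving this cell ends in $V'$.
\end{proof}

\begin{rema}
An intermediate step in~\cite{Ngu} is the finer statement that admissible $W$-graphs of
type $A$ are \emph{ordered}, which compares the tableaux at the two ends of each arc. We
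have neither used nor reproved that statement.
\end{rema}

\end{document}
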